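\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medbreak}

\begin{document}
\title{Stability of the Friedmann Spacetime under\\ Almost Isotropic Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
The Friedmann model is justified by theorems which assume exactly isotropic observations. We prove that this justification is stable for the whole spacetime. Suppose every observer in an expanding globally hyperbolic spacetime finds the background radiation almost isotropic, and finds the relation between distance and redshift close in mean to a regular isotropic one. Then the spacetime is close to a Friedmann spacetime in the Lorentzian Gromov-Hausdorff sense. We assume no field equation, no curvature bound and no smallness of derivatives, and we allow strong lensing on a small part of every sky. Under the strong energy condition the Friedmann spacetime does not accelerate. Along the way we define ``harmonic length spaces'', prove that they are smooth, and deduce that almost harmonic Riemannian manifolds are close to harmonic ones in every dimension.

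\section{Introduction}

A {\em Friedmann spacetime} is a product $I\times Y$ with the metric
\begin{equation}
-dt^2+a(t)^2g_Y,
\end{equation}
where $Y$ is a three dimensional space form and the scale factor $a>0$ is here taken to be $C^{1,1}$. The reason for believing that we live in one is that our sky is isotropic and that other observers presumably find the same. For exact isotropy this reasoning has been proven. Ehlers, Geren and Sachs derived the Friedmann metric from Einstein's equations and the isotropy of the background radiation \cite{EGS}. Hasse and Perlick derived it from the isotropy of the Hubble diagram, which plots distance against redshift \cite{HaPe}.

Real observations are only almost isotropic, so a stability theorem is needed. That of Stoeger, Maartens and Ellis requires derivatives of the anisotropy to be small as well \cite{SME}. These derivatives are not observed \cite{Ras}, and without control on them the Weyl curvature need not be small \cite{NUWL}. Maartens poses the removal of these assumptions as an open problem and suggests that observations of matter be used together with the radiation \cite[Section III.C]{Maa}.

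Sormani proposed measuring stability with the Gromov-Hausdorff distance \cite{So}. She proved that an almost isotropic Riemannian manifold with a ball packing bound is close to a union of space forms. Her theorem concerns a single spacelike slice. Its hypothesis is that the distance between two stars is almost determined by their distances from the observer and the angle between them, and the distance between two stars cannot be read off the sky. She has since asked in what sense the spacetime itself is approximately Friedmann \cite{So2}.

In this paper we prove Gromov-Hausdorff stability for the spacetime, starting from the background radiation and the Hubble diagram [Theorems~\ref{local} and~\ref{global}]. No slicing is given in advance. Cosmic time, the scale factor and the space form all come out of the proof.

We first describe what an observer measures. Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension four and let $u$ be a smooth future unit timelike vector field. Its integral curves are the {\em worldlines} of the observers. Put $\omega=-g(u,\cdot)$, so that $\omega(k)$ is the frequency of a photon with momentum $k$. Norms, lengths, the distance $d_u$ and balls in $M$ refer to the Riemannian metric $g+2\omega\otimes\omega$. The time separation of $g$ is denoted $\tau$.

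The {\em sky} $S_p$ is the unit sphere in $u_p^\perp$. Looking in the direction $v\in S_p$ one sees the events
\[
\gamma_v(\lambda)=\exp_p(\lambda(v-u)),\qquad \lambda\ge 0.
\]
Their {\em redshift} is given by $1+z=-\omega(\gamma_v'(\lambda))$. Their {\em area distance} $D_A$ is defined by requiring that a thin bundle of rays with solid angle $dv$ have cross section $D_A^2\,dv$. The image is {\em primary} if $\gamma_v(\lambda)\notin I^-(p)$, which means that light from that event has not reached the observer earlier by another route. Let $A_p(v,\lambda)=D_A^2$ for primary images and $A_p(v,\lambda)=0$ otherwise.

\begin{defn}\label{iso}{\em
The spacetime $(M,g,u)$ is {\em $(\epsilon,R,\Lambda)$-almost isotropic} if there is a continuous function $T:M\to(0,\infty)$, and for each $p\in M$ a $C^1$ function $F_p:\RR\to\RR$ with
\begin{equation}
F_p(0)=0,\qquad \Lambda^{-1}\le F_p'\le\Lambda,\qquad \mathrm{Lip}(F_p')\le\Lambda,
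\end{equation}
such that
\begin{align*}
\text{(a)}\quad&\big|\log(1+z)-\log\big(T(\gamma_v(\lambda))/T(p)\big)\big|\le\epsilon,\\
\text{(b)}\quad&|F_p(z)-\lambda|\le\Lambda\lambda^3+\epsilon,\\
\text{(c)}\quad&\iint|A_p-F_p(z)^2|\,d\lambda\,dv\le\epsilon.
\end{align*}
Here $(v,\lambda)$ ranges over the pairs in $S_p\times[0,R]$ for which $\gamma_v(\lambda)$ is defined.}
\end{defn}

Condition (a) holds when each observer finds the temperature of a freely propagating background radiation to be $T(p)$ in all directions, up to a factor $e^{\pm\epsilon/2}$. Condition (c) says that the Hubble diagram at $p$ is fitted in mean by a curve $F_p$ which does not depend on the direction. Different observers may use different curves, and the curves are not assumed to come from a Friedmann model. Condition (b) is Hubble's law at short range. Every smooth spacetime has $D_A=\lambda+O(\lambda^3)$, and we ask the same of the fitted curve, uniformly and up to $\epsilon$. Thus $\Lambda$ takes the place of the ball packing bound in \cite{So}. It does not bound the curvature of $g$ [Example~\ref{rough}].

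Since (c) is an integral condition, there may be caustics and multiple images. For example, assume the null energy condition, which gives $A_p\le\lambda^2$. Given (b), condition (c) then holds with $C\epsilon$ as soon as the rays outside some subset of each sky of measure $\epsilon$ are primary and have $|D_A-F_p(z)|\le\epsilon$. Nothing is required of the shape of that subset.

Next we say what closeness means. A {\em $\delta$-almost isometry} is a map which changes distances by less than $\delta$ and has $\delta$-dense image. We fix an event $o$ and normalize $T(o)=1$.

\begin{defn}\label{close}{\em
Let $I\times Y$ be a Friedmann spacetime with $a$ increasing, $a(0)=1$ and $a(I)=[e^{-N},e^N]$. We say that $M$ is {\em $\delta$-close to $I\times Y$ on the $(N,D)$ cylinder about $o$} if the following holds. There is a smooth function $t$ on an open subset of $M$, with spacelike level sets and $t(o)=0$. Through each point of the ball of radius $D$ about $o$ in $\{t=0\}$ passes a worldline segment on which $t$ increases through $I$. On the union $\Omega$ of these segments there is a Borel map $\phi$ into a ball $B_y(D)\subset Y$, constant on each segment, such that with $\Phi=(t,\phi)$:
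\begin{itemize}
\item[(i)] $|dt-\omega|<\delta$ and $|a(t)T-1|<\delta$ on $\Omega$;
\item[(ii)] for each $s\in I$, $\phi$ is a $\delta$-almost isometry from $\Omega\cap\{t=s\}$, with distances measured in $\{t=s\}$, to $(B_y(D),a(s)d_Y)$;
\item[(iii)] $|\tau(q,p)-\tau(\Phi(q),\Phi(p))|<\delta$ for all $p,q\in\Omega$;
\item[(iv)] $\Phi_*\vol$ is within Prokhorov distance $\delta$ of the volume on $I\times B_y(D)$.
\end{itemize}}
\end{defn}

Property (ii) is Gromov-Hausdorff closeness of all the slices at once. Property (iii) is Lorentzian Gromov-Hausdorff closeness (cf.~\cite{Nol}). Our main theorem has a local and a global form.

\begin{theorem}\label{local}
Given $R,\Lambda>0$ there is $r>0$, and given also $\delta>0$ there is $\epsilon>0$, with the following property. If $(M,g,u)$ is $(\epsilon,R,\Lambda)$-almost isotropic and $\bar B_o(R)$ is compact, then $M$ is $\delta$-close to a Friedmann spacetime on the $(r,r)$ cylinder about $o$. Moreover, on $[0,r]$ the curve $F_o$ is within $\delta$ of the Hubble diagram of that spacetime at $t=0$.
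\end{theorem}

\begin{theorem}\label{global}
Given $R,\Lambda,N,D,\delta>0$ there is $\epsilon>0$ with the following property. Let $(M,g,u)$ be $(\epsilon,R,\Lambda)$-almost isotropic. Suppose that $\log T$ takes both values $\pm(N+\delta)$ on every worldline, and that $\bar B_p(R)$ is compact whenever $|\log T(p)|\le N+\delta$. Then $M$ is $\delta$-close to a Friedmann spacetime on the $(N,D)$ cylinder about $o$.
\end{theorem}

For the cosmologist these theorems say that ages, distances and volumes may be computed from the Friedmann formulas, however large the shear, vorticity and curvature are on small scales. They also bear on the proposal that inhomogeneities imitate dark energy \cite{KMR}. Green and Wald excluded this for metrics assumed to be close to a smooth background, with bounds on their derivatives \cite{GrWa}. We can start from the observations instead.

\begin{coro}\label{decel}
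If $M$ also satisfies the strong energy condition, $\Ric(X,X)\ge0$ for timelike $X$, then the Friedmann spacetimes in Theorems~\ref{local} and~\ref{global} may be chosen with $\ddot a\le 0$.
\end{coro}

These results have limitations. The proofs use compactness and give no value for $\epsilon$. We do not decide whether the radiation alone suffices in the presence of Einstein's equations. Finally, (a) fails near a black hole, so when black holes are present one should apply Theorem~\ref{local} to a causally convex open set which avoids them.

The method also gives a Riemannian theorem in every dimension. On a complete Riemannian manifold let $A_p(v,r)$ be the volume density in polar coordinates about $p$, set equal to zero beyond the cut locus. The manifold is {\em harmonic} if $A_p$ is independent of $v$ for small $r$. Harmonic manifolds are Einstein, and in dimensions two and three they are space forms \cite{Bes}.

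\begin{theorem}\label{riem}
Given $n\ge2$ and $R,\Lambda,D,\delta>0$ there is $\epsilon>0$ with the following property. Let $M^n$ be a complete Riemannian manifold, and suppose that for each $p$ there is a $C^1$ function $f_p$ on $[0,R]$ with $|f_p(r)-r|\le\Lambda r^3$, $\mathrm{Lip}(f_p')\le\Lambda$ and
\begin{equation}\label{L1}
\int_{S^{n-1}}\int_0^R|A_p(v,r)-f_p(r)^{n-1}|\,dr\,dv\le\epsilon .
\end{equation}
Then every ball of radius $D$ in $M$ has a $\delta$-almost isometry to a ball of radius $D$ in a complete harmonic $n$-manifold, preserving volume up to $\delta$ in the Prokhorov distance.
\end{theorem}

By Bishop's inequality, (\ref{L1}) holds when $\Ric\ge(n-1)K$ and all balls of radius $R$ have almost maximal volume. That case belongs to Colding's theory \cite{Co}. Theorem~\ref{riem} needs neither a curvature bound nor a prescribed model.

We now outline the paper. With no curvature bound, geodesics and Jacobi fields cannot be expected to converge. What does survive in the limit is one integral identity. The angle between the rays from an event to two observers is symmetric in the observers, and its cosine can be integrated by parts along the rays of either one. This leads to the following definition, in which $d_x=d(x,\cdot)$.

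\begin{defn}\label{harm}{\em
Let $n\ge2$, and let $f\in C^{1,1}[0,\rho]$ satisfy $f'>0$ and $f(r)=r+O(r^3)$. Put
\[
d\mu=\vol(S^{n-1})f^{n-1}dr,\qquad L\chi=f^{1-n}(f^{n-1}\chi')'.
\]
A {\em test function} is a $\chi\in C^2[0,\infty)$ with $\chi'(0)=0$ and support in $[0,\rho)$. A proper metric space $X$ with a Borel measure $m$ is a {\em harmonic length space on $B_o(\rho)$} if any $x,y\in B_o(\rho)$ are joined by a minimizing geodesic and satisfy
\begin{align}
m(B_x(s))&=\mu([0,s]),\label{H1}\\
\int (L\chi)(d_x)\,\zeta(d_y)\,dm&=\int\chi(d_x)\,(L\zeta)(d_y)\,dm\label{H2}
\end{align}
for all $s\le\rho$ and all test functions $\chi,\zeta$.}
\end{defn}

\begin{theorem}\label{smooth}
If $X$ is a harmonic length space on $B_o(\rho)$, then $B_o(\rho/4)$ is a smooth Einstein $n$-manifold and $m$ is its volume. For each of its points $y$, the function $d_y$ is smooth on $B_o(\rho/4)\setminus\{y\}$ and $\Delta d_y=(n-1)(f'/f)(d_y)$. In particular it is a harmonic manifold.
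\end{theorem}

The proof uses the Hilbert space embedding that Besse and Szab\'o introduced for smooth harmonic manifolds \cite{Bes}\cite{Sz}. The closest result for singular spaces is due to Huang, who proved that compact $RCD(K,N)$ spaces with radial heat kernel are smooth \cite{Hu}. Here there is no synthetic curvature bound, and the space is not assumed to be infinitesimally Hilbertian.

Section~\ref{sectlimits} fixes conventions and Section~\ref{sectex} gives examples. In Section~\ref{secttime} we construct a time function from the volumes of past sets. In Section~\ref{sectsignal} we show that the slices evolve by a scale factor, and in Section~\ref{sectgreen} that they converge to a harmonic length space. Theorem~\ref{smooth} is proven in Section~\ref{sectharm}, the three stability theorems in Section~\ref{sectproofs}, and Corollary~\ref{decel} in Section~\ref{sectricci}. The proof of Theorem~\ref{riem} depends only on Section~\ref{sectharm} and may be read first.

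\section{Limits}\label{sectlimits}

We argue by contradiction. Fix $R$ and $\Lambda$, and let $(M_i,g_i,u_i,o_i)$ be $(\epsilon_i,R,\Lambda)$-almost isotropic with $\epsilon_i\to0$ and $\bar B_{o_i}(R)$ compact. It suffices to prove the conclusions for large $i$ along a subsequence.

We drop the index $i$. The constants $c,C>0$ and those implied by $O(\cdot)$ depend only on $R$ and $\Lambda$. The symbol $o(1)$ denotes a quantity which tends to zero as $i\to\infty$, uniformly in the events, directions and worldlines involved. It may depend on functions fixed beforehand. {\em Near $o$} means in a ball about $o$ whose radius depends only on $R$ and $\Lambda$. This radius will be decreased finitely many times.

We write $q\le p$ for $q\in J^-(p)$ and use standard facts about globally hyperbolic spacetimes \cite{BEE}. The relation $\le$ is closed, $\tau$ is continuous, and inextendible causal curves leave every compact set. The boundary $\partial J^-(p)$ consists of the primary parts of the rays $\gamma_v$. A ray is primary up to its cut point, and before the cut points the map $(v,\lambda)\mapsto\gamma_v(\lambda)$, $\lambda>0$, is an injective immersion. We also need two known results.

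\begin{theorem}\label{CGM}
{\em [Chru\'sciel-Grant-Minguzzi]} If $G$ is continuous with compact support in $M$, then $V(p)=\int_{J^-(p)}G\,d\vol$ is $C^1$ and
\begin{equation}\label{firstvar}
dV(X)=\int_{S_p}\int G(\gamma_v(\lambda))\,A_p(v,\lambda)\,g(X,v-u)\,d\lambda\,dv,\qquad X\in T_pM.
\end{equation}
\end{theorem}

This is proven for smooth $G$ in \cite[Section 3]{CGM} and extends to continuous $G$ by uniform approximation.

\begin{theorem}\label{Liou}
{\em [Liouville; see \cite{Eh}]} Let $G$ be a smooth function on the future null vectors over an open subset of $M$. Suppose that $G$ is invariant under the geodesic flow and that its support is compact over compact sets. Then the vector field
\[
\int_{S_q}\int_0^\infty G(s(u+v))\,(u+v)\,s^2\,ds\,dv
\]
is divergence free.
\end{theorem}

\section{Almost Isotropic Spacetimes}\label{sectex}

In this section we show what Definition~\ref{iso} allows. Throughout, $a$ is smooth and positive with $\dot a>0$ on a compact interval, $t$ ranges over its interior, and $R$ is small.

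\begin{example}\label{rough}{\em
A flat Friedmann spacetime with $Y=\RR^3$ is $(0,2R,\Lambda)$-almost isotropic for some $\Lambda$, with $T=1/a$. Replace $g$ by $e^{2w}g$, where $w$ is any smooth function with $|w|\le\epsilon$, and replace $u$ by any unit field within $O(\epsilon)$ of it. The light rays are the same curves as before, while $z$, $\lambda$, $D_A$ and the measure on the sky change by $O(\epsilon)$. So the new spacetime is $(O(\epsilon),R,\Lambda)$-almost isotropic. Its Ricci curvature, shear, vorticity and acceleration can be as large as we like. Hence no conclusion about these tensors is possible.}
\end{example}

\begin{example}{\em
For any complete $3$-manifold $(\Sigma,h)$, the metric $-dt^2+a^2h$ satisfies (a) and (b) with $\epsilon=0$, using $T=1/a$ and the curves $F_p$ of the flat model. So (c) cannot be omitted. Now let $\Sigma$ be the product of a line and a convex surface obtained by rounding a cone with angle deficit $\epsilon$. By Bishop-Gromov comparison its volume density is at most $r^2$ and its balls have almost Euclidean volume, so (c) holds with error $O(\epsilon)$. This cosmic string produces double images at as short a range as we like.}
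\end{example}

\begin{example}{\em
In dimension $4+1$ the metric $-dt^2+a^2g_{\mathbb{CP}^2}$ has exactly isotropic radiation and Hubble diagrams, although its slices are not space forms. So Theorems~\ref{local} and~\ref{global} depend on the dimension.}
\end{example}

\section{Cosmic Time}\label{secttime}

Set $\alpha=-\log T$ and $H(p)=1/F_p'(0)\in[\Lambda^{-1},\Lambda]$. Nothing has been assumed about the derivatives of $\alpha$. In this section we replace it by a smooth function whose level sets are almost orthogonal to $u$.

By (a) and (b), for $\lambda\le c$ we have $z=O(\lambda)+o(1)$ and
\begin{equation}\label{hubble}
\alpha(p)-\alpha(\gamma_v(\lambda))=H(p)\lambda+O(\lambda^2)+o(1).
\end{equation}
The length of a ray is $\sqrt2\int(1+z)\,d\lambda$. Thus along a null geodesic of length at most $c$ with tangent $k$,
\begin{equation}\label{freq}
e^{\alpha}\omega(k)\text{ is constant up to a factor }1+o(1).
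\end{equation}
A future null geodesic from $q$ to $p$ of any length $\ell$ can be cut into pieces of a fixed small length and one shorter piece. Applying (\ref{hubble}) to each gives
\begin{equation}\label{long}
\alpha(p)-\alpha(q)\ge c\ell-o(1).
\end{equation}
Let $M'\subset M''$ be the open sets of events which are centers of compact closed balls of radius greater than $R/2$ and $R/4$ respectively.

\begin{lemma}\label{diamond}
If $q\le p$, then $d_u(q,p)\le C(\alpha(p)-\alpha(q))+o(1)$. If also $p\in M''$, then $|H(p)-H(q)|\le C(\alpha(p)-\alpha(q))+o(1)$.
\end{lemma}

\Pf
A future null geodesic from $q$ leaves the compact set $J^+(q)\cap J^-(p)$ at a point of $\partial J^-(p)$. So $q$ is joined to $p$ by at most two consecutive null geodesics, and (\ref{long}) gives the first claim.

Since $H$ is bounded, it suffices to prove the second claim for one short null geodesic close to $M''$. Fix a small $s>0$ and let $q=\gamma_v(\lambda)$ with $\lambda\le s$. Compute $\alpha(q)-\alpha(\gamma_v(2s))$ from (\ref{hubble}), first with the observer at $p$ and then with the observer at $q$. For large $i$ we get
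\[
H(p)(2s-\lambda)=H(q)(2s-\lambda)+O(s^2).
\]
So $|H(p)-H(q)|\le Cs$, and $s$ was arbitrary.
\qed

Each point of $M''$ has a neighborhood lying in the past of an arbitrarily close event. So the local oscillation of $H$ is $o(1)$. Using a partition of unity we change $H$ by $o(1)$ to make it continuous on $M''$.

\begin{lemma}\label{time}
There is a smooth function $\tilde\alpha$ on $M'$ with
\begin{equation}\label{dalpha}
\tilde\alpha=\alpha+o(1),\qquad d\tilde\alpha=H\omega+o(1).
\end{equation}
\end{lemma}

\Pf
We use weighted versions of Geroch's volume function \cite{Ger}. Fix a small $s>0$ and take $i$ large. For $j=1,2$ and $b\in\RR$ let
\[
V_j(p,b)=\int_{J^-(p)}H^4\,(\alpha-b)_+^j\,d\vol,\qquad x=\alpha(p)-b .
\]
Suppose that $x\le3s$ and that $p$ is within $R/8$ of $M'$. By Lemma~\ref{diamond}, for $p$ and its neighbors the integral is over a subset of the compact ball $\bar B_p(Cs)$. So Theorem~\ref{CGM} applies, and only $\lambda\le Cs$ contributes to (\ref{firstvar}). For these $\lambda$,
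\begin{equation}\label{along}
H=H(p)+O(s),\qquad \alpha-b=x-H(p)\lambda+O(s^2),
\end{equation}
while (b) and (c) give $\iint_{\lambda\le Cs}|A_p-\lambda^2|=O(s^5)$. Since $\int g(X,v-u)\,dv=4\pi\omega(X)$, the differential in $p$ is
\begin{align*}
dV_j&=4\pi H^4\Big(\int_0^\infty(x-H\lambda)_+^j\,\lambda^2\,d\lambda\Big)\,\omega+O(s^{j+4})\\
&=(j+4)\,c_j\,x_+^{j+3}\,H\omega+O(s^{j+4}),
\end{align*}
where $c_1=\pi/15$ and $c_2=\pi/45$. Now let $x\le2s$, and integrate this along a ray of length $O(s)$ which ends at $p$ and starts where $\alpha<b-s$. At its starting point $V_j=0$ by Lemma~\ref{diamond}. Using (\ref{along}) again we obtain
\[
V_j=c_j\,x_+^{j+4}+O(s^{j+5}).
\]
Since $\partial_bV_2=-2V_1$, the equation $V_2(p,b)=c_2s^6$ defines a $C^1$ function $b(p)$, for which $x=s+O(s^2)$. As $6c_2=2c_1$,
\[
b+s=\alpha+O(s^2),\qquad db=\frac{dV_2}{2V_1}=H\omega+O(s).
\]
Let $s=s_i$ tend to zero slowly and approximate $b+s$ in $C^1$ by a smooth function.
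\qed

From now on $\alpha$ denotes $\tilde\alpha-\tilde\alpha(o)$ on $M'$. All the estimates above remain valid.

\section{Light Signals and the Scale Factor}\label{sectsignal}

In this section observers exchange light signals to compare their clocks and distances. The slices $\Sigma_b=\{\alpha=b\}\subset M'$ are spacelike with unit normal $u+o(1)$. Let $d_b$ be the length distance of $e^{-2b}g$ on $\Sigma_b$, and write $\Sigma=\Sigma_0$ and $d=d_0$. By (\ref{dalpha}), the worldlines near $o$ cross all the nearby slices. We name a worldline by its point $y\in\Sigma$, write $y(b)$ for its point in $\Sigma_b$, and let $\pi(y(b))=y$. For a vector $X$ put $\|X\|=e^{-\alpha}|X^\perp|$, where $X^\perp$ is the component orthogonal to $u$.

Give each worldline $y$ the clock $\int e^{-\alpha}\omega$, set to zero on $\Sigma$, and let $\eta_y(b)$ be its reading at $y(b)$. For $q$ in the chronological past of $y$, the {\em arrival event} is the first event of $y$ in $J^+(q)$. It depends continuously on $q$, because $\le$ is closed and chronological pasts are open. Let $\sigma_y(q)$ be the reading of the clock there.

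Caustics make $\sigma_y$ nonsmooth. We write $D^+\sigma(X)\le\ell$ if $\sigma$ has upper right derivative at most $\ell$ along every smooth curve with initial velocity $X$. For continuous $\sigma$ such bounds can be integrated along curves.

\begin{lemma}\label{arrival}
For $y$ near $o$, the function $\sigma_y$ is defined and $C$-Lipschitz near $o$. Suppose $q$ is not on $y$, and let $u+v$ be tangent at $q$ to a null geodesic running to the arrival event. Then $D^+\sigma_y\le\xi$ at $q$ for a covector
\begin{equation}\label{xi}
\xi=e^{-\alpha}\big(\omega-g(v,\cdot)\big)+o(1).
\end{equation}
In particular $d\sigma_y=\xi$ if $\sigma_y$ is differentiable at $q$. At every point,
\begin{equation}\label{dini}
D^+\sigma_y(X)\le e^{-\alpha}\omega(X)+\|X\|+o(1)|X|.
\end{equation}
\end{lemma}

\Pf
Assume first that the arrival event $p$ exists and is near $o$. The null geodesic is then short by (\ref{long}). Let $k$ be its tangent and put
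\[
\xi(X)=\frac{g(k_q,X)}{g(k_p,e^{\alpha}u)}.
\]
Then (\ref{freq}) gives (\ref{xi}). If $\ell>\xi(X)$, there is a vector field $W$ along the geodesic with $W_q=X$, $W_p=\ell e^\alpha u$ and $g(W',k)<0$. Vary the geodesic with variation field $W$, moving $q$ along the given curve and $p$ along $y$. The varied curves are timelike for small positive values of the parameter, so $D^+\sigma_y(X)\le\ell$. This proves (\ref{dini}) off $y$. On $y$ it holds because $\ell e^\alpha u-X$ is future timelike when $\ell>e^{-\alpha}\omega(X)+\|X\|$.

Now move $q$ along a short path starting on $y$. While the assumption holds, (\ref{dini}) shows that the arrival event moves at most $C$ times as fast as $q$. So it stays near $o$. Since $\le$ is closed and $y$ continues to the future, $q$ stays in the chronological past of $y$. Thus the assumption holds along the whole path.
\qed

Define $\varrho_y=\sigma_y-\eta_y(\alpha)$. It vanishes on $y$ and is positive elsewhere, since $\alpha$ increases along light rays.

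\begin{lemma}\label{radar}
For $q\in\Sigma_b$ and $y$ near $o$, we have $\varrho_y(q)=(1+o(1))\,d_b(q,y(b))$.
\end{lemma}

\Pf
Vectors tangent to $\Sigma_b$ have $\omega(X)=o(1)|X|$. At any point off $y$, take the tangent vector with $X^\perp=v$ in (\ref{xi}). Then $D^+\varrho_y(X)\le-(1-o(1))\|X\|$. Fix a small $\kappa>0$ and minimize $\varrho_y+(1-\kappa)d_b(q,\cdot)$ over the compact $d_b$-ball of radius $2\varrho_y(q)$ about $q$. The minimum is interior, so for large $i$ it is attained at $y(b)$. Hence $(1-\kappa)d_b(q,y(b))\le\varrho_y(q)$. A shortest path from $y(b)$ to $q$ therefore stays near $o$, and integrating (\ref{dini}) along it gives the opposite inequality.
\qed

\begin{lemma}\label{static}
For worldlines $x,y$ near $o$ and $|b|\le c$,
\begin{equation}\label{static1}
d_b(x(b),y(b))=d(x,y)+o(1),\qquad H(x(b))=H(y(b))+o(1),
\end{equation}
and $\eta_x-\eta_y=o(1)$ in $C^1$.
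\end{lemma}

\Pf
Apply (\ref{dini}) with $X=\pm u$ along $x$. It shows that $\sigma_y(x(b))-\eta_x(b)$ is constant up to $o(1)$. By Lemma~\ref{radar} this means
\[
\eta_y(b)-\eta_x(b)+d_b(x(b),y(b))=d(x,y)+o(1).
\]
Exchange $x$ and $y$, then add and subtract. This gives the first claim and $\eta_x-\eta_y=o(1)$. Next, by (\ref{dalpha}) and Lemma~\ref{diamond},
\begin{equation}\label{etaprime}
\eta_x'(b)=\frac{e^{-b}}{H(x(b))}+o(1),\qquad |\eta_x'(b)-\eta_x'(b')|\le C|b-b'|+o(1).
\end{equation}
Comparing difference quotients with any fixed step $s$ gives $|\eta_x'-\eta_y'|\le Cs+o(1)$. The remaining claims follow.
\qed

On each slice let $\eta$ and $t$ be the clock reading and the proper time of the worldline through $o$, both zero at $o$. These are smooth functions of $\alpha$. By (\ref{etaprime}) and the Arzel\`a-Ascoli theorem for almost equicontinuous functions \cite[Section 2]{So}, a subsequence of $\eta_o'$ converges uniformly to a positive Lipschitz function. So there are increasing $C^{1,1}$ functions $a$ and $\hat a$, independent of $i$, with
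\begin{equation}\label{clock}
dt=\omega+o(1),\quad d\eta=e^{-\alpha}\omega+o(1),\quad e^\alpha=a(t)+o(1)=\hat a(\eta)+o(1).
\end{equation}
The three lemmas above now give
\begin{equation}\label{rho}
\varrho_y=d(\pi(\cdot),y)+o(1),\qquad D^+\varrho_y\le-e^{-\alpha}g(v,\cdot)+o(1)\quad\text{off }y,
\end{equation}
with equality where $\varrho_y$ is differentiable. Also $D^+\varrho_y(X)\le\|X\|+o(1)|X|$ everywhere. So a curve $\gamma$ of bounded length from $q$ to $p$ near $o$ satisfies
\begin{equation}\label{drift}
d(\pi q,\pi p)\le\int\|\gamma'\|+o(1).
\end{equation}
Finally, if $y=\pi p$, then $q\le p$ exactly when $\sigma_y(q)\le\sigma_y(p)$, with equality exactly on $\partial J^-(p)$, and
\begin{equation}\label{causal}
\sigma_y(q)-\sigma_y(p)=\eta(q)-\eta(p)+d(\pi q,y)+o(1).
\end{equation}

Let $\cT(t_0,t_1,r)$ be the time separation from $(t_0,0)$ to $(t_1,r)$ in the surface $-dt^2+a(t)^2dx^2$. It is continuous, and nonincreasing in $r\ge0$. The time separation from $(t_0,y_0)$ to $(t_1,y_1)$ in a Friedmann spacetime is $\cT(t_0,t_1,d_Y(y_0,y_1))$.

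\begin{lemma}\label{tau}
Near $o$ we have $\tau(q,p)=\cT(t(q),t(p),d(\pi q,\pi p))+o(1)$.
\end{lemma}

\Pf
A causal curve $\gamma$ from $q$ to $p$ stays near $o$ by Lemma~\ref{diamond}, and has bounded length by (\ref{clock}). Let $\beta=|\gamma'^\perp|/\omega(\gamma')\le1$ be its speed. Its proper time is $\int\sqrt{1-\beta^2}\,dt+o(1)$, and $d(\pi q,\pi p)\le\int(\beta/a)\,dt+o(1)$ by (\ref{drift}). Comparison with the curve of speed $\beta$ in the surface gives the upper bound.

For the lower bound we may assume that $(t(q),t(p),d(\pi q,\pi p))$ converges to some $(t_0,t_1,r)$ at which $\cT>0$. Choose a continuous function $\beta$ with values in $[0,1)$ such that $\int_{t_0}^{t_1}\beta/a>r$ and $\int_{t_0}^{t_1}\sqrt{1-\beta^2}$ is as close to $\cT$ as we wish. Let $y=\pi p$ and fix a small $\kappa>0$. Consider the compact set of events $q'\ge q$ with $t(q')\le t(p)$ and
\[
\varrho_y(q')\le\Big(\varrho_y(q)-\int_{t(q)}^{t(q')}\big(\tfrac\beta a-\kappa\big)\Big)_+,\qquad
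\tau(q,q')\ge\int_{t(q)}^{t(q')}\big(\sqrt{1-\beta^2}-\kappa\big).
\]
It contains $q$. Let $q'$ maximize $t$ on it, and suppose $t(q')<t(p)$. If $q'$ is on $y$, take a short step along $y$. Otherwise take a short step in the direction $u+\beta v$, with $v$ as in (\ref{rho}). For large $i$ both inequalities persist, which is a contradiction. So $t(q')=t(p)$. For small $\kappa$ the first inequality then forces $q'=p$, and the second gives the lower bound.
\qed

\section{Homogeneity and Green's Identity}\label{sectgreen}

In this section we use the isotropy of the Hubble diagram to show that $\Sigma$, with its Riemannian volume $m$, converges near $o$ to a harmonic length space.

Fix a small $r_0=r_0(R,\Lambda)$. For $p$ near $o$ and $r\le r_0$, let $\Gamma_p(v,r)$ be the point of $\gamma_v$ at which $\eta=\eta(p)-r$, and let $\cA_p(v,r)=e^{-2\alpha}A_p$ at that point. Write $\eta_0=\eta(p)$. By (\ref{freq}) and (\ref{clock}),
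\begin{equation}\label{zl}
1+z=\frac{\hat a(\eta_0)}{\hat a(\eta_0-r)}+o(1),\qquad
\frac{d\lambda}{dr}=\frac{\hat a(\eta_0-r)^2}{\hat a(\eta_0)}+o(1).
\end{equation}
The nonnegative functions
\begin{equation}\label{fp}
f_p(r)=\frac{1}{\hat a(\eta_0-r)}\,F_p\Big(\frac{\hat a(\eta_0)}{\hat a(\eta_0-r)}-1\Big)
\end{equation}
are uniformly bounded in $C^{1,1}$. Conditions (c) and (b) become
\begin{gather}
\int_{S_p}\int_0^{r_0}|\cA_p-f_p^2|\,dr\,dv=o(1),\label{mean}\\
f_p(r)=\int_0^r\frac{\hat a(\eta_0-s)^2\,ds}{\hat a(\eta_0)\hat a(\eta_0-r)}+O(r^3)+o(1)=r+O(r^3)+o(1).\label{cubic}
\end{gather}
The last step holds because $\hat a$ is $C^{1,1}$, so that the integrand is $1+\mathrm{const}\cdot(r-2s)+O(r^2)$.

\begin{lemma}\label{volume}
For $p$ near $o$ and $s\le r_0/2$, the balls of $\Sigma$ satisfy
\begin{equation}\label{ballvol}
m(B_{\pi p}(s))=4\pi\int_0^sf_p^2\,dr+o(1).
\end{equation}
For uniformly bounded, equicontinuous functions $G$ on $\RR\times\Sigma$ supported near $(0,o)$,
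\begin{equation}\label{product}
\int G(\eta,\pi)\,e^{-4\alpha}d\vol=\iint G\,d\eta\,dm+o(1).
\end{equation}
\end{lemma}

The flow of $u$ may distort volume badly, so we transport volume with the radiation instead.

\medskip
\Pf
For $q$ near $o$, the null geodesic tangent to $u+v$ at $q$ meets $\Sigma$ transversally after a short length. Let $\Theta(q,v)$ be its frequency at $q$ divided by its frequency at $\Sigma$. By (\ref{freq}), $\Theta=e^{-\alpha}+o(1)$. Apply Theorem~\ref{Liou} to a bump function of the frequency at $\Sigma$. It shows that the smooth vector field
\[
\cN=\frac1{4\pi}\int_{S_q}(u+v)\,\Theta^3\,dv=e^{-3\alpha}u+o(1)
\]
is divergence free. So the projection $\pi'$ onto $\Sigma$ along $\cN$ preserves the flux form $\nu=\iota_{\cN}\,d\vol$. On $\Sigma$ the flux is $(1+o(1))m$, and $d(\pi'q,\pi q)=o(1)$ by (\ref{drift}).

The flux through the past light cone of $p$ is
\[
|g(\cN,\gamma_v')|\,D_A^2\,d\lambda\,dv=(1+o(1))\,e^{-2\alpha}D_A^2\,dr\,dv .
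\]
A flow line of $\cN$ is timelike, so it meets $\partial J^-(p)$ at most once. By (\ref{causal}), the flow line through $x\in B_{\pi p}(s)$ does meet it, at a point with $r=d(x,\pi p)+o(1)$. Conversely, every primary $\Gamma_p(v,r)$ is projected by $\pi'$ to a point at distance $r+o(1)$ from $\pi p$. Each ray has at most one cut point, so cut points carry no flux. Hence $m(B_{\pi p}(s))$ lies between two quantities of the form $(1+o(1))\int_{S_p}\int_0^{s+o(1)}\cA_p$, and (\ref{mean}) gives (\ref{ballvol}).

Finally, $d\eta\wedge\nu=d\eta(\cN)\,d\vol=(1+o(1))e^{-4\alpha}d\vol$. So in the coordinates $(\eta,\pi')$ the measure $e^{-4\alpha}d\vol$ is $(1+o(1))\,d\eta\,dm$. Its mass near $o$ is bounded by (\ref{ballvol}), and (\ref{product}) follows.
\qed

Now apply Theorem~\ref{CGM} to $Ge^{-4\alpha}$, where $G$ is continuous and supported near $o$. By (\ref{zl}), formula (\ref{firstvar}) reads
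\begin{equation}\label{firstvar2}
dV(X)=e^{-\alpha(p)}\iint G(\Gamma_p)\,\cA_p\,g(X,v-u)\,(1+o(1))\,dr\,dv .
\end{equation}
Integrating along a worldline $x$ gives a formula for polar coordinates about $x$:
\begin{equation}\label{polar}
\int G\,e^{-4\alpha}d\vol=\int_{p\in x}\iint G(\Gamma_p)\,\cA_p\,(1+o(1))\,dr\,dv\,d\eta(p).
\end{equation}
The factor $1+o(1)$ does not depend on $G$. So this is an identity of measures, and it holds for bounded Borel functions $G$.

\begin{lemma}\label{homog}
There is $\rho=\rho(R,\Lambda)>0$ such that, along a subsequence, $f_p=f+o(1)$ on $[0,\rho]$ for all $p$ near $o$, where $f$ is one fixed function as in Definition~\ref{harm}.
\end{lemma}

\Pf
Pass to a subsequence along which $f_o$ converges to some $f\in C^{1,1}$. By (\ref{cubic}), $f=r+O(r^3)$, so $f'>0$ on $[0,\rho]$ for small $\rho$.

Let $w$ be continuous with support in $(-\rho,\rho)$, and let $V(p)=\int_{J^-(p)}w(\eta)e^{-4\alpha}d\vol$. By Lemma~\ref{diamond} only events near $o$ contribute. In (\ref{firstvar2}) we may replace $\cA_p$ by $f_p^2$, and then the term containing $g(X,v)$ integrates to zero. So $dV(X)=o(1)|X|$ for $X$ tangent to $\Sigma$, and $V(y)=V(o)+o(1)$ for $y\in\Sigma$ near $o$.

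Put $\psi(r)=\int_{-\infty}^{-r}w$. By (\ref{causal}) and Lemma~\ref{volume}, for any $p$ on the worldline $y$,
\[
V(y)=\int\psi(d(y,\cdot))\,dm+o(1)=4\pi\int\psi f_p^2\,dr+o(1).
\]
Hence $\int\psi(f_p^2-f^2)\,dr=o(1)$ for every $C^1$ function $\psi$ supported in $[0,\rho)$. The $f_p$ are nonnegative and equicontinuous, so the lemma follows.
\qed

We may decrease $\rho$ as needed. Let $L$ be the operator of Definition~\ref{harm} for this $f$ and $n=3$.

\begin{lemma}\label{green}
For test functions $\chi,\zeta$ and $x,y\in B_o(\rho)\subset\Sigma$,
\[
\int_\Sigma (L\chi)(d(x,\cdot))\,\zeta(d(y,\cdot))\,dm=\int_\Sigma\chi(d(x,\cdot))\,(L\zeta)(d(y,\cdot))\,dm+o(1).
\]
\end{lemma}

\Pf
By (\ref{polar}), almost every event near $o$ lies before the cut point on a ray from its arrival event on $x$. So the vector $v=v_x$ of Lemma~\ref{arrival} is unique almost everywhere, and likewise $v_y$. Take a smooth $w$ supported in $(-\rho,\rho)$ with $\int w=1$, and set
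\[
Q=\int w(\eta)\,\chi'(\varrho_x)\,\zeta'(\varrho_y)\,g(v_x,v_y)\,e^{-4\alpha}d\vol .
\]
This is unchanged when $(x,\chi)$ and $(y,\zeta)$ are exchanged.

We compute $Q$ in polar coordinates about $x$. For $p\in x$ let $Z=\zeta(\varrho_y(\Gamma_p(v,r)))$. By Lemma~\ref{arrival}, $Z$ is uniformly Lipschitz in $r$ along the entire ray, even past the cut point. Before the cut point,
\[
\varrho_x=r+o(1),\qquad \partial_r\Gamma_p=-e^\alpha(u+v_x)+o(1).
\]
Rademacher's theorem, (\ref{polar}) and (\ref{rho}) then give
\[
\partial_rZ=\zeta'(\varrho_y)\,g(v_x,v_y)+o(1)
\]
for almost every $(p,v,r)$ with $\cA_p>0$. By (\ref{mean}) and Lemma~\ref{homog} we may exchange $\cA_p$ and $f^2$ against any bounded integrand, at a cost of $o(1)$. Writing $w=w(\eta(p)-r)$ and integrating with respect to $dr\,dv\,d\eta(p)$, we find
\begin{align*}
Q&=\iiint w\,\chi'(r)\,f^2\,\partial_rZ+o(1)\\
&=-\iiint\big(w\,L\chi-w'\chi'\big)\,Z\,f^2+o(1)\\
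&=-\int\big(w(\eta)\,(L\chi)(\varrho_x)-w'(\eta)\,\chi'(\varrho_x)\big)\,\zeta(\varrho_y)\,e^{-4\alpha}d\vol+o(1).
\end{align*}
Now use (\ref{rho}), (\ref{product}), $\int w=1$ and $\int w'=0$ to get
\[
Q=-\int_\Sigma(L\chi)(d(x,\cdot))\,\zeta(d(y,\cdot))\,dm+o(1).
\]
The symmetry of $Q$ completes the proof.
\qed

\begin{coro}\label{limit}
A subsequence of the balls $(\bar B_o(3\rho),d,m)$ in $\Sigma$ converges in the measured Gromov-Hausdorff sense to a space which is a harmonic length space on $B_o(\rho)$, with $n=3$.
\end{coro}

\Pf
For each fixed small $s$, (\ref{ballvol}) and (\ref{cubic}) bound the total mass and the number of disjoint $s$-balls for large $i$. So Gromov's compactness theorem applies \cite{BBI}. Minimizing geodesics between points of $B_o(\rho)$ pass to the limit. Equation (\ref{H1}) follows from (\ref{ballvol}) and Lemma~\ref{homog}, and (\ref{H2}) follows from Lemma~\ref{green}.
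\qed

\section{Harmonic Length Spaces}\label{sectharm}

In this section we prove Theorem~\ref{smooth}. The space $X$ is fixed, and constants may depend on $n$, $f$ and $\rho$. We first prove a mean value property, then use it to embed $X$ in a Hilbert space with bounded curvature, and finally apply elliptic regularity.

For continuous $k$ let
\[
\cI k(r)=\int_0^rf(s)^{1-n}\int_0^sk\,f^{n-1}\,ds'\,ds .
\]
Then $\cI k$ is $C^2$, $(\cI k)'(0)=0$ and $L\cI k=k$. For $\xi>0$ let $h_\xi$ solve the Volterra equation $h_\xi=1-\xi\,\cI h_\xi$, so that $Lh_\xi=-\xi h_\xi$. Since $f'>0$, the function $\xi h_\xi^2+(h_\xi')^2$ is nonincreasing, and hence $|h_\xi|\le1$. Iterating the equation once gives
\begin{equation}\label{taylor}
h_\xi(r)=1-\frac{\xi r^2}{2n}+O\big((\xi+\xi^2)r^4\big).
\end{equation}

\begin{lemma}\label{mvp}
Let $x,y\in B_o(\rho)$ with $d(x,y)<\rho/2$. For bounded Borel $\psi$ supported in $[0,\rho/2)$,
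\begin{equation}\label{mvp1}
\int\psi(d_x)\,h_\xi(d_y)\,dm=h_\xi(d(x,y))\int\psi\,h_\xi\,d\mu .
\end{equation}
\end{lemma}

\Pf
It suffices to treat continuous $\psi$. Suppose first that $\int\psi h_\xi\,d\mu=0$, and solve $\chi=\cI(\psi-\xi\chi)$. Then
\[
f^{n-1}(\chi'h_\xi-\chi h_\xi')=\int_0^r\psi\,h_\xi\,f^{n-1},
\]
which vanishes beyond the support of $\psi$. So $\chi$ is a multiple of $h_\xi$ there. After subtracting that multiple, $\chi$ is a test function supported in $[0,\rho/2)$ with $(L+\xi)\chi=\psi$. Let $\zeta$ be a test function which equals $h_\xi$ near all values taken by $d_y$ on the support of $\chi(d_x)$. Then (\ref{H2}) shows that the left side of (\ref{mvp1}) is zero.

So for general $\psi$ the left side is a constant times $\int\psi h_\xi\,d\mu$. Letting $\psi$ concentrate at $0$ and using (\ref{H1}) identifies the constant.
\qed

We next choose $\psi\ne0$ so that $\psi$, $L\psi$ and $L^2\psi$ are $C^2$ and supported in $[\rho/8,\rho/4]$. To do so, take a smooth $k$ supported inside this interval and solve $L\psi_1=k$, $L\psi=\psi_1$ with zero Cauchy data at $\rho/4$. The data at $\rho/8$ are four linear functionals of $k$, so they all vanish for some $k\neq0$. Normalize $\psi$ so that $-\int\psi L\psi\,d\mu=n$, and define
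\[
\Psi:B_o(\rho/4)\to L^2(X,m),\qquad\Psi(x)=\psi(d_x).
\]

\begin{lemma}\label{chord}
We have $|\Psi(x)-\Psi(y)|^2=d(x,y)^2+O(d(x,y)^4)$.
\end{lemma}

\Pf
The operator $L$ is the radial part of the Laplacian on a Euclidean ball with the positive Lipschitz weight $(f/r)^{n-1}$. So $L^2(\mu)$ has an orthonormal basis of bounded Dirichlet eigenfunctions, and these are multiples of functions $h_{\xi_j}$. Let $\psi_j$ be the coefficients of $\psi$ in this basis. Then $\sum\xi_j\psi_j^2=n$ and $\sum\xi_j^2\psi_j^2<\infty$. By (\ref{H1}) the resulting expansion of $\psi(d_y)$ converges in $L^2(B_y(\rho),m)$, so Lemma~\ref{mvp} gives
\[
\langle\Psi(x),\Psi(y)\rangle=\sum_j\psi_j^2\,h_{\xi_j}(d(x,y)).
\]
Now apply (\ref{taylor}).
\qed

The next argument is in the spirit of the theory of sets of positive reach (cf.~\cite{Ly}). We give it in full because the ambient space is infinite dimensional and geodesics are not known to extend.

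\begin{lemma}\label{C11}
Locally $\Psi$ is a homeomorphism onto an $n$ dimensional $C^{1,1}$ submanifold of $L^2(X,m)$. The induced Lipschitz Riemannian metric has volume $m$, and its distance agrees locally with $d$.
\end{lemma}

\Pf
By Lemma~\ref{chord}, $\Psi$ is locally bi-Lipschitz and preserves lengths. Identify a small ball of $X$ with its image. If $z$ is a midpoint of $x$ and $y$ in $X$, then
\begin{equation}\label{mid}
|x+y-2z|^2=2|x-z|^2+2|y-z|^2-|x-y|^2=O(d(x,y)^4).
\end{equation}
So unit speed minimizing geodesics have second differences $O(s^2)$ at step $s$, and are uniformly $C^{1,1}$. Let $T_x$ be the closure of the set of initial velocities of constant speed geodesics from $x$. It is a cone, and
\begin{equation}\label{flat}
\mathrm{dist}(y-x,T_x)\le C|y-x|^2 .
\end{equation}
Every vector of $T_x$ is a limit of points of $(X-x)/s$ as $s\to0$. With (\ref{mid}) and (\ref{flat}) this shows that $T_x$ is convex. It also shows that $T_x$ is a doubling metric space, because $X$ is locally doubling by (\ref{H1}). A doubling convex set has finite dimension. Hence $(X-x)/s$ converges to $T_x$ in the Hausdorff sense on bounded sets.

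A subsequence of the rescaled measures $s^{-n}m$ converges to a measure on $T_x$. By (\ref{H1}) it gives every ball centered on $T_x$ the volume of a Euclidean $n$-ball of the same radius. Looking at relative interior points we see that $\dim T_x=n$. The measure is then Lebesgue measure on $T_x$. Looking at the vertex we see that $T_x$ is an entire $n$-plane.

Let $s=d(x,y)$ be small. By (\ref{H1}) and a covering argument, $B_x(s)$ does not lie within $cs$ of any affine $(n-1)$-plane. So it contains points $x_1,\dots,x_n$ such that each $x_j-x$ is at distance at least $cs$ from the span of the preceding ones. By (\ref{flat}) at $x$ and at $y$, these vectors are within $Cs^2$ of both $T_x$ and $T_y$. So the angle between $T_x$ and $T_y$ is $O(d(x,y))$.

It follows that the orthogonal projection $P$ onto $T_x$ is bi-Lipschitz on a small closed ball $B$ about $x$. Suppose that $P(B)$ misses points $z\in T_x$ arbitrarily close to $Px$. Let $Py$ be a point of $P(B)$ nearest to such a $z$. Then $y$ is interior to $B$. Choose $v\in T_y$ with $Pv=z-Py$. There are points $y+sv+o(s)$ in $B$, and they project closer to $z$, which is a contradiction. So near $x$ the space is a graph over an open subset of $T_x$. The graph is differentiable by (\ref{flat}), and its tangent planes are Lipschitz.

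The distances agree locally because $\Psi$ preserves lengths. By (\ref{H1}), $m$ has density one with respect to the Riemannian volume at every point, so the measures agree.
\qed

\noindent{\bf Proof of Theorem~\ref{smooth}:}
Fix $\xi>0$ so small that $h_\xi>0$ on $[0,\rho]$. Then $h_\xi'<0$ on $(0,\rho]$. Let $y\in B_o(\rho)$ and consider $U=h_\xi(d_y)$ on $B_o(\rho/4)\cap B_y(\rho/2)$. By Lemma~\ref{mvp} and (\ref{taylor}), its average over a small ball $B_x(s)$ is $\kappa(s)U(x)$, where
\[
\kappa(s)=1-\frac{\xi s^2}{2n+4}+O(s^4).
\]
All these balls have the same measure. So for a Lipschitz function $W$ with compact support,
\[
(1-\kappa(s))\int UW\,dm=\frac{1}{2\mu([0,s])}\iint_{d(x,x')<s}\big(U(x')-U(x)\big)\big(W(x')-W(x)\big).
\]
Divide by $s^2$ and let $s\to0$. By Lemma~\ref{C11}, Rademacher's theorem and dominated convergence, $\xi\int UW=\int\langle\nabla U,\nabla W\rangle$. Thus $\Delta U=-\xi U$ weakly. Since $|\nabla d_y|=1$ almost everywhere, the chain rule gives
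\begin{equation}\label{lap}
\Delta d_y=(n-1)(f'/f)(d_y)\qquad\text{weakly where }0<d_y<\rho/2 .
\end{equation}

For a unit vector $w\in L^2(X,m)$ and $j=0,1,2$, let
\[
U_j(x)=\int(L^j\psi)(d(x,y))\,w(y)\,dm(y).
\]
These functions are bounded and Lipschitz uniformly in $w$, and $U_0=\langle\Psi,w\rangle$. By (\ref{lap}), $\Delta U_0=U_1$ and $\Delta U_1=U_2$ on $B_o(\rho/4)$.

A Lipschitz metric has harmonic coordinates of class $W^{2,p}$ for every finite $p$. In them the metric is $C^{\theta}$, for any fixed $\theta\in(0,1)$, and $\Delta=g^{kl}\partial_k\partial_l$. The $L^p$ and Schauder estimates \cite{GT} bound $U_0$ and $U_1$ locally in $C^{2,\theta}$, uniformly in $w$. So $\Psi$ is $C^{2,\theta}$ and $g_{kl}=\langle\partial_k\Psi,\partial_l\Psi\rangle$ is $C^{1,\theta}$. Applying the same argument twice more to $\Delta U_0=U_1$ shows that $g_{kl}$ is $C^{3,\theta}$.

We can now use the classical expansion
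\[
\Delta d_y(\exp_yrv)=\frac{n-1}{r}-\frac r3\,\Ric(v,v)+o(r),\qquad r\to0 .
\]
By (\ref{lap}) the left side depends on neither $y$ nor the unit vector $v$. So the Ricci tensor is a constant multiple of the metric, and the metric is smooth in harmonic coordinates \cite{DK}. Then the eigenfunction $h_\xi(d_y)$ is smooth, so $d_y$ is differentiable away from $y$ and has a locally bounded Hessian there. Thus $y$ has no cut points in $B_o(\rho/4)$. By the equation $|\nabla h_\xi(d_y)|=|h_\xi'(d_y)|$, the function $h_\xi'$ is a smooth function of $h_\xi$ on the relevant interval, so $d_y$ is smooth away from $y$ and (\ref{lap}) holds pointwise.
\qed

\section{The Friedmann Limit}\label{sectproofs}

We now prove the three stability theorems.

\medskip
\noindent{\bf Proof of Theorem~\ref{riem}:}
Take pointed manifolds $(M_i,o_i)$ with $\epsilon_i\to0$, and let $\rho=\min\{R,1/(2\Lambda)\}$. Then $f_p'\ge1/2$ on $[0,\rho]$. We may assume that $f_o$ converges to some $f$. For a test function $\psi$, the function $V(p)=\int\psi(d_p)\,d\vol$ satisfies
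\[
V(p)=\vol(S^{n-1})\int\psi f_p^{n-1}dr+o(1),\qquad
\nabla V=-\iint\psi'(r)\,v\,A_p\,dr\,dv=o(1)
\]
by (\ref{L1}). Since the $f_p$ are equicontinuous, $f_p=f+o(1)$ on $[0,\rho]$ for all $p$ at bounded distance from $o$. So the volumes of balls of radius $s\le\rho$ converge to $\mu([0,s])$, uniformly on bounded sets. This bounds packing numbers in small balls, and hence in all balls because the $M_i$ are length spaces. A subsequence therefore converges in the pointed measured Gromov-Hausdorff sense to a proper length space $X$ satisfying (\ref{H1}).

For test functions $\chi$ and $\zeta$, use (\ref{L1}) twice and integrate by parts in $r$:
\begin{align*}
\int\langle\nabla\chi(d_x),\nabla\zeta(d_y)\rangle\,d\vol
&=\iint\chi'(r)\,\partial_r\big[\zeta(d_y(\exp_xrv))\big]\,f^{n-1}\,dr\,dv+o(1)\\
&=-\int(L\chi)(d_x)\,\zeta(d_y)\,d\vol+o(1).
\end{align*}
The left side is symmetric, so $X$ satisfies (\ref{H2}). By Theorem~\ref{smooth} at each point, $X$ is a complete harmonic manifold and the limit measure is its volume. The balls of radius $D$ converge, with their volumes, to a ball of $X$.
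\qed

\noindent{\bf Proof of Theorem~\ref{local}:}
By Corollary~\ref{limit} and Theorem~\ref{smooth}, the limit of the balls $B_o(\rho/4)\subset\Sigma$ is an Einstein $3$-manifold. So it has constant curvature $K$. The formula for $\Delta d_o$ gives $f''+Kf=0$ on $[0,\rho/4]$, and then $|K|\le C$ by (\ref{cubic}). As $d_o$ is smooth away from $o$, for small $r=r(R,\Lambda)$ the limit ball $B_o(r)$ is isometric to a ball in the simply connected space form $Y$ of curvature $K$.

Take $t$ and $a$ from (\ref{clock}). Let $\phi$ be $\pi$ followed by a Borel almost isometry which realizes the measured convergence. In Definition~\ref{close}, property (i) is (\ref{clock}), property (ii) is (\ref{static1}), and property (iii) is Lemma~\ref{tau}. Property (iv) is (\ref{product}), because $e^{4\alpha}d\eta=(a^3+o(1))\,dt$. Finally $f_o\to f$, and when $f_p$ is replaced by this $f$, formula (\ref{fp}) defines the Hubble diagram of $I\times Y$.
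\qed

\noindent{\bf Proof of Theorem~\ref{global}:}
The region $\{|\log T|\le N+\delta\}$ lies in $M'$, so Lemma~\ref{time} gives a single smooth $\alpha$ on it. For $|b|\le N+\delta/2$ the slices $\Sigma_b$ are complete, and each worldline meets each of them. It does so only once. Indeed, by Lemma~\ref{diamond} the segment between two such points would have $\alpha=b+o(1)$. It would then lie in $M'$, where $\alpha$ increases strictly along worldlines. Let $\Sigma$ be the component of $\Sigma_0$ containing $o$.

Sections~\ref{sectsignal} and~\ref{sectgreen} apply about any base event in these slices, after multiplying $T$ by a bounded constant. Subdivide the range of $b$, and minimizing geodesics in the slices, into a bounded number of short pieces. This shows that (\ref{static1}) holds for all $|b|\le N+\delta/2$ and all $x,y$ at bounded distance from $o$ in $\Sigma$. Define $t$ and $\eta$ from the worldline through $o$ as before. Then (\ref{clock}) holds on every bounded cylinder, with one scale factor $a$.

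By (\ref{ballvol}) the small balls of the length space $\Sigma$ are uniformly totally bounded, and hence so are all its balls of any fixed radius. So a subsequence of $(\Sigma,o)$ converges to a complete length space $(Y,y)$. By the previous proof each point of $Y$ has a neighborhood of constant curvature. Thus $Y$ is a space form.

Define $\phi$ as before. Properties (i) and (ii) have been proven. Property (iv) follows from its local version by a partition of unity, since about every base event the limit measure is $a^3dt\,d\vol_Y$. For the upper bound in (iii), note that a causal curve between points of $\Omega$ stays in a bounded cylinder by Lemma~\ref{diamond}. Inequality (\ref{drift}) extends to it by subdivision, so the first part of the proof of Lemma~\ref{tau} applies. For the lower bound, cut a maximizing timelike geodesic of $I\times Y$ into a bounded number of short pieces. Choose events of $M$ which converge to the division points, and apply Lemma~\ref{tau} and the reverse triangle inequality.
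\qed

\section{The Strong Energy Condition}\label{sectricci}

In this section we prove Corollary~\ref{decel}. The curvature tensors need not converge, so we pass a volume comparison to the limit.

For an event $q$, a Borel set $E\subset I^+(q)$ and $s\in(0,1)$, let $E_s$ be the set of points at the fraction $s$ along maximizing geodesics from $q$ to $E$. Under the strong energy condition, the volume density in polar coordinates about $q$, divided by $\tau^3$, is nonincreasing along timelike geodesics up to the cut point \cite{EJK}. Therefore
\begin{equation}\label{mcp}
\vol(E_s)\ge s^4\,\vol(E).
\end{equation}

\noindent{\bf Proof of Corollary~\ref{decel}:}
We must show that the limit $a$ is concave when every $M_i$ satisfies (\ref{mcp}). In $I\times Y$ take $q=(t_0,y)$ with $t_0$ interior to $I$. Let $E$ be a small closed coordinate ball about $(t_1,y)$, where $t_1-t_0>0$ is small. Apply (\ref{mcp}) in $M_i$ to $\Phi^{-1}(E)$ and to an event converging to $q$. The intermediate points lie in $\Omega$ by (\ref{causal}). By (iii), each limit $x$ of their images satisfies
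\[
\tau(q,x)=s\,\tau(q,p),\qquad\tau(x,p)=(1-s)\,\tau(q,p)
\]
for some $p\in E$. So $x$ lies in the compact set $E_s$. By (iv), inequality (\ref{mcp}) holds for $E$ in $I\times Y$.

The maximizing geodesic from $q$ with small momentum $P\in T_yY$ has, at time $t$, the position and proper time
\[
\exp_y\Big(P\int_{t_0}^t\frac{dt'}{a\sqrt{a^2+|P|^2}}\Big),\qquad\int_{t_0}^t\frac{a\,dt'}{\sqrt{a^2+|P|^2}} .
\]
In the coordinates $(t,P)$ the volume density at $P=0$ is $j(t)^3$, where $j(t)=a(t)\int_{t_0}^ta^{-2}$. Shrinking $E$ to its center in (\ref{mcp}) gives
\[
s\,j\big(t_0+s(t_1-t_0)\big)^3\ge s^4\,j(t_1)^3 .
\]
Letting $s\to0$ we get $j(t_1)\le j'(t_0)(t_1-t_0)$. On the other hand $j''=\ddot a\int_{t_0}^ta^{-2}$ almost everywhere. So if $t_0$ is a Lebesgue point of $\ddot a$, then as $t_1\to t_0$,
\[
j(t_1)-j'(t_0)(t_1-t_0)=\frac{\ddot a(t_0)}{6a(t_0)^2}\,(t_1-t_0)^3+o\big((t_1-t_0)^3\big).
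\]
Hence $\ddot a\le0$ almost everywhere.
\qed

\end{document}
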